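# Zero Divisors in Tensor Products of Division Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be algebraically closed. Rowen and Saltman gave an example of division algebras $D$ and $D'$, finite over centers containing $F$, for which $D\otimes_F D'$ is not a domain. We determine all the algebras $D$ for which such a $D'$ exists, and all the amounts by which the index can drop. The answer is given by one integer, the divisibility of the class of a point in the numerical Grothendieck group of twisted sheaves. It holds for centers of any transcendence degree and for every degree prime to the characteristic. Over a surface, $D'$ exists exactly when some nonzero multiple of $[D]$ lies in the divisible part of the unramified Brauer group.

AMS Subject Classification: 16K20, 16K50, 14F22, 14C35

Key Words: division algebra, Schur index, index reduction, Brauer group, twisted sheaf

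## Introduction

Throughout, $F$ is an algebraically closed field. Division algebras are finite over their centers, and the centers contain $F$. Our starting point is a problem of Schacher [Sc].

**Question 0.1.** *Must the tensor product over $F$ of two division algebras be a domain?*

Rowen and Saltman showed that the answer is yes when one factor is commutative [RS, 1.1] or totally ramified at a discrete valuation [RS, 1.2]. Their main theorem [RS, 4.6] is that the answer is no in general. In characteristic $0$, for each prime $p$, they construct two algebras of degree $p$ over products of elliptic curves whose tensor product has zero divisors. The construction depends on isogenies between the curves. As far as we know, these remain the strongest results on 0.1, and they do not say which algebras can take part in a counterexample.

Let $D$ and $D'$ have centers $K$ and $K'$, and write $KK'$ for the fraction field of the domain $K\otimes_F K'$. The central localization of $D\otimes_F D'$ has the form $M_s(D'')$, with $D''$ a division algebra over $KK'$. We put
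$$s(D,D')=s,\qquad \operatorname{ind}(D\otimes_F D')=\deg D''=\frac{\deg D\,\deg D'}{s}.$$
Thus $D\otimes_F D'$ is a domain exactly when $s(D,D')=1$. A complete answer to 0.1 would settle the following.

**Question 0.2.** *Given $D$, what are the values of $s(D,D')$ as $D'$ varies?*

As in [RS], we take $K$ to be finitely generated over $F$. In Section 1 we attach to $D$ a divisor $\delta(D)$ of $\deg D$. For prime power degree, it is the largest integer dividing the class of a point, modulo numerical equivalence, among twisted sheaves on a smooth projective orbifold model. In general it is the product of these integers over the primary components of $D$.

**Theorem 0.3.** *Let $D$ have degree $n$. Assume either that $n$ is prime to the characteristic of $F$, or that $[D]\in\operatorname{Br}(X)$ for a smooth projective variety $X$ with function field $K$. Then the values of $s(D,D')$ are exactly the divisors of $n/\delta(D)$. In particular, $D\otimes_F D'$ is a domain for all $D'$ if and only if $\delta(D)=n$.*

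In characteristic $0$ this covers every $D$. Over surfaces the invariant can be read off from the Brauer group. Write $\operatorname{Br}^0(X)$ for the maximal divisible subgroup of $\operatorname{Br}(X)$.

**Theorem 0.4.** *Suppose $K=F(X)$ for a smooth projective surface $X$, and $\deg D$ is prime to the characteristic. Then $\delta(D)$ is the order of $[D]$ in $\operatorname{Br}(K)/\operatorname{Br}^0(X)$. The values of $s(D,D')$ are the divisors of the order of the group $\langle[D]\rangle\cap\operatorname{Br}^0(X)$.*

So every noncommutative unramified division algebra over a complex abelian or K3 surface takes part in a counterexample to 0.1. No division algebra over a complex Enriques surface does, not even the unramified quaternion algebra. We do not treat $p$-algebras in characteristic $p$ outside the second case of 0.3. We also make no attempt to keep $D'$ small.

Several ideas below come from earlier work. The use of Grothendieck groups to compute index reduction is due to Schofield and Van den Bergh [SV]. That Euler characteristics bound the Brauer class of a family of sheaves is familiar from moduli theory. For moduli of sheaves on K3 surfaces that bound is known to be exact, by Căldăraru and by Mattei and Meinsma [MM]. The gcd of the Euler characteristics on a variety is studied in [ELW]. Section 2 was suggested by Merkurjev's index reduction theorem for quadrics [Me], and it uses the linearization of forms of Childs [Ch] and Backelin and Herzog [BH]. Section 3 is an analogue of Vishik's theorem [V] that cycles numerically trivial modulo $p$ come from anisotropic varieties after a purely transcendental extension. We do not use his result, but we too work with generic zero loci.

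The paper is arranged as follows. Section 1 defines $\delta(D)$ and proves that $s(D,D')$ divides $n/\delta(D)$. The next two sections construct a $D'$ attaining this bound. In Section 2 we show that a projective scheme whose Euler characteristics are all divisible by $q$ lowers the index of some division algebra by a factor $q$. In Section 3 we produce such a scheme from $D$ and prove 0.3. Section 4 contains the proof of 0.4 and examples in higher dimension.

We end the introduction with some standard tools. All our stacks are quotients of algebraic spaces of finite type over a field by linear algebraic groups, and $G_0$ is the Grothendieck group of coherent sheaves. We use localization, homotopy invariance and the projective bundle theorem for $G_0$ [Th]. These also apply to the group $G_0(-;A)$ of sheaves of left modules over a central simple algebra $A$, since such modules are the weight one sheaves on a gerbe. The *reduced* rank and the reduced Euler characteristic $\chi_A$ of such a sheaf are the usual ones divided by $\deg A$.

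**Lemma 0.5.** *a) Let $\sigma:\mathcal W\to\mathcal V$ be a map of vector bundles on a stack $\mathcal Y$, and let $\mathcal K$ be its zero scheme in the total space of $\mathcal W$. For $w\in G_0(\mathcal Y)$, let $\kappa(w)\in G_0(\mathcal K)$ be the pullback of $w$ tensored with the Koszul complex of $\sigma$. Then every class on $\mathcal K$ is the sum of some $\kappa(w)$ and a class supported over the locus where $\sigma$ is not onto. The image of $\kappa(w)$ on the total space is the pullback of $w\cdot\lambda_{-1}(\mathcal V^\vee)$.*

*b) Let $\mathcal K_i\to\mathcal Y$ be finitely many projective morphisms. Suppose each integral closed substack of $\mathcal Y$ has a dense open substack whose reduced preimage in some $\mathcal K_i$ is a projective bundle over it, possibly of relative dimension $0$. Then $\bigoplus G_0(\mathcal K_i)\to G_0(\mathcal Y)$ is onto.*

*Proof.* Where $\sigma$ is onto, $\mathcal K$ is a vector bundle and $\kappa$ is the pullback map. So a) follows from homotopy invariance and localization. For b), a sheaf on an integral substack agrees, on a dense open substack, with the derived pushforward of its pullback. Now use localization and Noetherian induction. ∎

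We also use descent in the following form. Let a group act on a $k$-vector space $V$, with a central subgroup acting by scalars, and let the quotient $G$ act generically freely on a variety $S$. The equivariant rational maps $S\to\operatorname{End}V$ form a central simple algebra of degree $\dim V$ over $k(S)^G$. We call it the algebra *attached to* $V$. Its left modules correspond, by $\mathcal F\mapsto V\otimes\mathcal F$, to the equivariant sheaves $\mathcal F$ over the generic orbit on which the central subgroup acts as on $V^\vee$. The same holds for sheaves on invariant families over $S$. Reduced ranks and Euler characteristics of modules equal the ordinary ones of $\mathcal F$.

## Section 1. Models and a Lower Bound

Until the last paragraph of Section 3, the degree $n$ of $D$ is a power of a prime $p$. By [RS, 1.1], a division algebra remains one after tensoring over $F$ with a field and localizing. So $s(D,D')$ depends only on the $p$-primary component of $D'$.

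**Definition 1.1.** A *model* of $D$ consists of the following.

1. A smooth projective variety $X$, with $F(X)$ a finite extension of $K$ of degree prime to $p$.
2. A strict normal crossings divisor $\Delta=\sum\Delta_i$ on $X$, empty if $p=\operatorname{char}F$. We write $\mathcal X\to X$ for the stack of $n$-th roots of the $\Delta_i$.
3. A $\mu_n$-gerbe $\mathcal G\to\mathcal X$ whose generic fiber has the Brauer class of $D\otimes_K F(X)$.

Models exist under the hypotheses of 0.3. In the second case take $\Delta$ empty. In the first case, Gabber's theorem [IT, 2.1] provides a smooth projective alteration of degree prime to $p$ on which the preimage of a given proper closed subset has strict normal crossings. In characteristic $0$, and for surfaces, one can use a resolution instead. So we may assume that $[D]$ comes from $H^2(X\setminus\Delta,\mu_n)$. Passing to $\mathcal X$ multiplies all residues by $n$, and the class then extends by purity (compare [L]).

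Extensions of degree prime to $p$ do not affect $p$-primary indices, so from now on $K=F(X)$.

A sheaf on $\mathcal G$ is *twisted* if $\mu_n$ acts on it with weight $1$. At the generic point, twisted sheaves are left $D$-modules, and their rank is the reduced dimension. The stack $\mathcal G$ is smooth, proper and tame, with coarse space $X$ and stabilizers of $p$-power order. We need two known facts about it.

First, every coherent sheaf on $\mathcal G$ has a finite resolution by vector bundles. Indeed, a smooth separated tame Deligne–Mumford stack with projective coarse space is a quotient stack [Kr, 4.4], and so has enough vector bundles [OS]. When $\Delta$ is empty, in any characteristic, it suffices that $[D]$ is represented by an Azumaya algebra on $X$ [CS, §4.2].

Second, the pairing $\chi(E\otimes w)$ on $K_0(\mathcal G)$ has finite rank. Indeed, the Riemann–Roch theorem [To] computes it in the cohomology of the inertia stack, which is finite dimensional. When $\Delta$ is empty, ordinary Riemann–Roch on $X$ suffices for weights $1$ and $-1$, which are all we use.

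Let $\mathsf K$ be the Grothendieck group of twisted vector bundles. Let $\Lambda\subset\operatorname{Hom}(\mathsf K,\mathbb Z)$ be the group of functions
$$E\mapsto\chi(E\otimes w),\qquad w\in G_0(\mathcal G)\text{ of weight }-1 .$$
Since $\Lambda$ has finite rank, evaluation at finitely many elements of $\mathsf K$ is injective on it. So $\Lambda$ is a lattice, and the image of $\mathsf K$ in $\operatorname{Hom}(\Lambda,\mathbb Z)$ has finite index.

A closed point $x\in X\setminus\Delta$ carries a simple sheaf $\mathcal O_x$ of weight $-1$, and the function it defines is the rank. We define $\delta=\delta(D)$ by
$$\{c\in\mathbb Q: c\cdot\operatorname{rk}\in\Lambda\}=\tfrac1\delta\,\mathbb Z .$$
There is a twisted coherent sheaf of rank $n$, so $\delta$ divides $n$. Theorem 0.3 will show that $\delta$ does not depend on the model.

**Proposition 1.2.** *For every $D'$, the integer $\delta\deg D'$ divides $\operatorname{ind}(D\otimes_F D')$.*

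*Proof.* Let $i$ be this index. A simple module over the central localization of $D\otimes_F D'$ extends to a twisted coherent sheaf $\mathcal E$ of $D'$-modules on $\mathcal G_{K'}$, of rank $i\deg D'$. Choose a virtual vector bundle $w$ with $\operatorname{rk}=\delta\,\chi(-\otimes w)$ on $\mathsf K$.

This identity also holds for $\mathcal E$. To see this, spread $\mathcal E$ out to a flat family over an $F$-variety and specialize to a closed point, which changes neither side. The cohomology groups computing $\chi(\mathcal E\otimes w)$ are vector spaces over $D'$. Hence $i\deg D'$ is divisible by $\delta(\deg D')^2$. ∎

It remains to show that this bound is attained, because of the next lemma.

**Lemma 1.3.** *If $\operatorname{ind}(D\otimes_F D')=\delta\deg D'$ for some $D'$ of $p$-power degree, then every divisor of $n/\delta$ is a value of $s(D,-)$.*

*Proof.* Take a finite Galois splitting field of $D'$. By Sylow theory it is the top of a tower $K'\subset K_0\subset\dots\subset K_u$, where the first step has degree prime to $p$ and the others have degree $p$. Let $D_j'$ be the division algebra similar to $D'\otimes_{K'}K_j$.

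The ratio $\operatorname{ind}(D\otimes_F D'_j)/\deg D'_j$ is $\delta$ for $j=0$. It is $n$ for $j=u$, by [RS, 1.1]. At each step the numerator and the denominator are each divided by $1$ or $p$. So the ratio takes every intermediate value. ∎

The construction of $D'$ starts from the following bundle.

**Lemma 1.4.** *There are a power $q$ of $p$ and a twisted vector bundle $E$ such that:*

*a) $q$ divides $\chi(E\otimes w)$ for every $w\in G_0(\mathcal G)$;*

*b) $\operatorname{rk}E=q\delta e'$, with $e'$ prime to $p$;*

*c) every stabilizer of $\mathcal G$ acts faithfully on the fiber of $E$.*

*Proof.* The element $\operatorname{rk}/\delta$ is primitive in $\Lambda$, so some $u\in\operatorname{Hom}(\Lambda,\mathbb Z)$ has $u(\operatorname{rk})=\delta$. A positive multiple $Mu$ comes from $\mathsf K$. Let $q$ be the $p$-part of $M$. We obtain a virtual bundle satisfying a) and b), since sheaves $w$ of weight other than $-1$ contribute $0$ in a).

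Adding $pq\delta$ times any twisted bundle preserves a) and b). In this way we can make the class an actual bundle containing any given twisted bundle as a summand. If $E_1\ne0$ is twisted, then $E_1\otimes(\mathcal O\oplus\bigoplus_i\mathcal O(\Delta_i/n))$ satisfies c). ∎

## Section 2. Index Reduction over a Projective Scheme

This section is independent of $D$. Let $k\supset F$ be a field, and let $q>1$ be a power of $p$.

**Theorem 2.1.** *Let $A$ be a central simple $k$-algebra and $Z$ a nonempty projective $k$-scheme. Suppose $q$ divides $\chi_A(w)$ for all $w\in G_0(Z;A)$, and let $c$ be a positive integer. Then there are a finitely generated field extension $L/k$, a central simple $L$-algebra $C$ of some degree $q^m$, and a vector bundle $\mathcal N$ on $Z_L$ with a left $C$-action, such that:*

*a) $q^m$ divides $\operatorname{ind}(A\otimes_k C)$;*

*b) over $\bar L$ we have $\mathcal N\cong\mathcal N_0^{\oplus q^m}$, where the class of $\mathcal N_0$ lies in $q^{m-1}\bigl(1+cK_0(Z_{\bar L})\bigr)$ modulo torsion.*

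When $A=k$ and $Z$ is geometrically integral, $C$ is thus a division algebra whose index over $L(Z)$ divides $q^{m-1}$. We will write down an algebra $C$ that contains a nilpotent element over $Z$. The main work is to prove a).

We first fix an embedding. Put $d=\dim Z$ and $Q=cq^{d+2}$. If $\ell_0^{-1}$ is very ample, then $(\ell_0-1)^{d+1}=0$ in $K_0(Z)$. Let $\ell=\ell_0^M$, where $M$ is a large multiple of $Q\,d!$. Then
$$\ell=1+Q\nu,\qquad \nu\in K_0(Z),\quad \nu^{d+1}=0. \tag{1}$$
Moreover $\mathcal O(1)=\ell^{-1}$ embeds $Z$ in a projective space where it is cut out by forms of degree at most $2$.

Let $U$ be the space of linear forms. Let $B$ be the quotient of $\operatorname{Sym}^qU$ by the forms vanishing on $Z$, and let $h=\dim B$. Evaluation at points gives a closed immersion of $Z$ in the space of lines in $B^\vee$. Fix $m\ge2h$, and define
$$\mathcal S=\Bigl\{(y_{ij})\in U^{mq}:\ \sum_{i=1}^m\ \prod_{j\in\mathbb Z/q}y_{ij}=0\ \text{ in }B\Bigr\}.$$

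The equations are linear in the $y_{i0}$. Let $\mathcal B=U^{m(q-1)}$ be the space of the remaining coordinates. Then $\mathcal S$ is the zero scheme of the map of trivial bundles on $\mathcal B$ given by
$$\sigma_y:U^m\to B,\qquad (v_i)\mapsto\sum_i v_i\prod_{j\ne0}y_{ij}.$$
Let $\Omega_y\subset B^\vee$ be the annihilator of the image of $\sigma_y$. Let $\mathcal B_1$ be the locus where $\Omega_y\neq0$. Let $\mathcal B_2$ be the closure of the locus where, geometrically, $\Omega_y$ contains a functional that is not a multiple of evaluation at a point of $Z$.

**Lemma 2.2.** *The codimensions of $\mathcal B_1$ and $\mathcal B_2$ are at least $m-h+1$ and $2m-h+1$. Outside $\mathcal B_2$ we have $\dim\Omega_y\le1$. The scheme $\mathcal S$ is a geometrically integral complete intersection of codimension $h$, and it dominates $\mathcal B$.*

*Proof.* We may work over an algebraically closed field. View a nonzero $\lambda\in B^\vee$ as a symmetric $q$-linear form on $U$, and put
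$$U_\lambda=\{(u_1,\dots,u_{q-1}):\lambda(u_0,u_1,\dots,u_{q-1})=0\text{ for all }u_0\}.$$
This is a proper closed subset of $U^{q-1}$, and $\lambda\in\Omega_y$ exactly when $y\in U_\lambda^{\,m}$.

Suppose $U_\lambda$ contains a hypersurface. Then $\lambda$ has a nonconstant factor not involving $u_0$. So $\lambda=g(a,\bar a)\,g'(b,\bar b)$, where $g$ and $g'$ are multilinear in complementary sets of arguments, and $a$ and $b$ each denote one argument. By symmetry,
$$g(a,\bar a)g'(b,\bar b)=g(b,\bar a)g'(a,\bar b).$$
Fixing $(b,\bar b)$ with $g'(b,\bar b)\ne0$, we see that $g$ is divisible by a linear form $z(a)$. By symmetry again, $\lambda$ vanishes as soon as one argument lies in $\ker z$. So $\lambda$ is a multiple of $z^{\otimes q}$. Since $\lambda$ kills the equations of $Z$, the point $z$ lies on $Z$.

Thus $U_\lambda$ has codimension at least $2$ unless $\lambda$ is a multiple of an evaluation. The line through $\lambda$ varies in a space of dimension $h-1$, and the two bounds follow. A sum of two nonproportional forms of type $z^{\otimes q}$ is not of that type, which gives $\dim\Omega_y\le1$ outside $\mathcal B_2$.

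Finally, every component of $\mathcal S$ has codimension at most $h$, while the part over $\mathcal B_1$ has codimension at least $m-h+1>h$. The rest of $\mathcal S$ is a vector bundle over $\mathcal B\setminus\mathcal B_1$. So $\mathcal S$ is an irreducible, generically reduced complete intersection, and hence is integral. ∎

Next we linearize the equation. Let $\zeta$ be a primitive $q$-th root of $1$, or let $\zeta=1$ if $p=\operatorname{char}F$. In either case, $ba=\zeta ab$ implies $(a+b)^q=a^q+b^q$. On $k^q$, with basis $e_j$ for $j\in\mathbb Z/q$, define $\rho e_j=\zeta^je_j$ and $S(x)e_j=x_je_{j+1}$. Put $V=(k^q)^{\otimes m}$ and
$$\phi(x)=\sum_{i=1}^m\rho^{\otimes(i-1)}\otimes S(x_{i\bullet})\otimes1^{\otimes(m-i)}\in\operatorname{End}V .$$
The summands $\phi_i$ satisfy $\phi_{i'}\phi_i=\zeta\phi_i\phi_{i'}$ for $i<i'$. Therefore
$$\phi(x)^q=f(x):=\sum_i\prod_jx_{ij}. \tag{2}$$

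Let $N\subset GL_q$ be generated by the diagonal matrices and the cyclic permutation of the basis. Then $N^m$ acts on $V$, and conjugation preserves the space $W$ of all the $\phi(x)$. By (2) it preserves $f$. So $N^m$ acts on $W\otimes U=U^{mq}$ and preserves $\mathcal S$.

Let $\mathbb T$ be the product of the diagonal torus of $N^m$, with characters $\tau_{ij}$, and the scaling group of $U^{mq}$, with character $t$ on linear functions. This torus preserves each summand $U$, and the $h$ equations of $\mathcal S$ have character $t^q$. For a finitely generated $\mathbb T$-equivariant module $\mathcal M$ over $A\otimes k[U^{mq}]$, put
$$P_{\mathcal M}=\frac1{\deg A}\sum_i(-1)^i\operatorname{ch}\operatorname{Tor}_i^{k[U^{mq}]}(\mathcal M,k)\ \in\ R:=\mathbb Z[\tau_{ij}^{\pm1},t^{\pm1}].$$
This is the numerator of the reduced Hilbert series, and it is additive in $\mathcal M$.

**Lemma 2.3.** *If $\mathcal M$ is a module on $\mathcal S$, then*
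$$P_{\mathcal M}=(1-t^q)^h\Bigl(a+\sum_\iota a_\iota\,\chi_A\Bigl(\frac{w_\iota}{1-t^q\ell^q}\Bigr)\Bigr)+P',$$
*where $a,a_\iota,P'\in R$, the $w_\iota$ lie in $G_0(Z;A)$, and $P'$ vanishes to order at least $2m-h+1$ at the identity of $\mathbb T$.*

*Proof.* All classes in this proof are $\mathbb T$-equivariant, with coefficients in $A$. For each function $J:\{1,\dots,m\}\to(\mathbb Z/q)\setminus\{0\}$, let
$$\mathcal B_J=\{(z,y)\in Z\times\mathcal B:\ y_{i,J(i)}(z)=0\text{ for all }i\},\qquad \mathcal S_J=\mathcal S\times_{\mathcal B}\mathcal B_J .$$
Then $\mathcal B_J$ is a vector bundle over $Z$. On $\mathcal B_J$ the map $\sigma$ takes values in the bundle $B'=\ker(B\otimes\mathcal O_Z\to\mathcal O_Z(q))$. By 2.2 it maps onto $B'$ away from $\mathcal B_2$.

By 0.5 a), the class of $\mathcal M$ is some $\kappa(w)$, with $w$ a class on $\mathcal B$, plus a class supported over $\mathcal B_1$.

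At a point $y$ of $\mathcal B_1\setminus\mathcal B_2$, the line $\Omega_y$ is spanned by evaluation at a unique $z\in Z$. This point is rational over the residue field of $y$. For each $i$, some $y_{ij}$ with $j\ne0$ vanishes at $z$. So for some $J$, the fiber of $\mathcal B_J$ over $y$ is a single rational point.

By 0.5 b) and localization, a class supported over $\mathcal B_1$ is therefore a sum of classes pushed forward from the $\mathcal S_J$ and a class supported over $\mathcal B_2$. Now apply 0.5 a) to $\sigma:U^m\to B'$ on $\mathcal B_J$. We are left with three kinds of classes.

(i) *Classes $\kappa(w)$ with $w$ on $\mathcal B$.* These contribute elements of $(1-t^q)^hR$.

(ii) *Classes $\kappa(w)$ with $w$ on $\mathcal B_J$.* The pushforward of $w$ to $Z\times\mathcal B$ lies in $R\otimes G_0(Z;A)$, by homotopy invariance. It is then multiplied by
$$\lambda_{-t^q}(B'^\vee)=\frac{(1-t^q)^h}{1-t^q\ell^q}$$
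and pushed forward along $Z$. This gives the terms indexed by $\iota$.

(iii) *Classes supported over $\mathcal B_2$.* Their supports have codimension at least $2m-h+1$ in $U^{mq}$. Pass to an initial module and filter it by coordinate rings of coordinate subspaces (see [MS, Ch. 8]). This writes their polynomials as sums of terms, each having at least $2m-h+1$ factors $1-e$, with $e$ a character of $\mathbb T$. ∎

**Proposition 2.4.** *Let $\mathcal M$ be an $N^m$-equivariant coherent sheaf of $A$-modules on $\mathcal S$, on which each of the $m$ groups of scalars acts with weight $-1$. Then $q^m$ divides the reduced rank of $\mathcal M$.*

*Proof.* Filter $\mathcal M$ by multiplying a finite dimensional, stable, generating $A$-submodule by polynomials of bounded degree. The associated graded module has the same rank, so we may assume $\mathcal M$ is graded. Write $P=P_{\mathcal M}$, and write $P(1,t)$ for its value at $\tau_{ij}=1$. Comparing with the Hilbert series of $\mathcal S$, we see that the reduced rank is the value at $t=1$ of $P(1,t)/(1-t^q)^h$.

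Define a $\mathbb Z[t^{\pm1}]$-linear map $\partial:R\to\mathbb Z[t^{\pm1}]$ by
$$\partial\Bigl(\prod\tau_{ij}^{b_{ij}}\Bigr)=\prod_{i=1}^m b_{i0}.$$
This is a differential operator of order $m$, followed by evaluation at $\tau_{ij}=1$.

For each $i$, the polynomial $P$ is homogeneous of degree $-1$ in the $\tau_{ij}$ and invariant under their cyclic permutation. Over these permutations, $b_{i0}$ has average $-1/q$. Hence
$$\partial P=(-q)^{-m}P(1,t).$$
So $\partial P/(1-t^q)^h$ is regular at $t=1$, and we must show that its value there is an integer.

Apply $\partial$ to the formula in 2.3. The term $\partial P'$ vanishes at $t=1$ to order at least $m-h+1>h$, so it contributes $0$. The term $\partial a$ contributes an integer. For the remaining terms, (1) gives
$$\frac1{1-t^q\ell^q}=\sum_{j=0}^d\frac{t^{qj}(\ell^q-1)^j}{(1-t^q)^{j+1}} .$$
By (1) and the hypothesis on $Z$, these terms therefore add up to
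$$\Psi=\frac{g_0}{1-t^q}+\frac{g_1}{(1-t^q)^{d+1}},\qquad g_0\in q\,\mathbb Z[t^{\pm1}],\quad g_1\in q^{d+2}\,\mathbb Z[t^{\pm1}].$$

Put $\Phi=1+t+\dots+t^{q-1}$. Since $\Psi$ is regular at $t=1$, we have $g_1=(1-t)^dg_2$ with $g_2\in q^{d+2}\mathbb Z[t^{\pm1}]$. Then
$$\Psi=\frac{g_0\Phi^d+g_2}{(1-t)\Phi^{d+1}} .$$
The numerator vanishes at $t=1$, so $q^2$ divides $g_0(1)$. Finally,
$$-q^{d+1}\Psi(1)=q^dg_0'(1)+d\,q^{d-1}g_0(1)\Phi'(1)+g_2'(1),$$
and each term on the right is divisible by $q^{d+1}$. ∎

*Proof of Theorem 2.1.* The group $G=N^m/\mathbb G_m^m$ is a subgroup of $PGL(V)$, so it acts generically freely on $\mathcal S'=\mathcal S\times(\operatorname{End}V)^2$. Let $L=k(\mathcal S')^G$, and let $C$ be the algebra attached to $V$.

A simple $A\otimes C$-module extends to an equivariant coherent sheaf of $A$-modules on $\mathcal S'$, of weight $-1$ for each group of scalars. Its reduced rank is $\operatorname{ind}(A\otimes C)$. By homotopy invariance its class comes from $\mathcal S$, so 2.4 gives a).

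The equivariant map $\mathcal S'\to W\otimes U$ is an element $\phi\in C\otimes_k U$. By (2), $\phi^q=0$ on $Z_L$. Let $\mathcal N$ be the cokernel of right multiplication by $\phi$,
$$C\otimes\mathcal O(-1)\to C\otimes\mathcal O .$$
Over $\bar L$ we may identify $\phi$ with $\phi(y)$, for a point $y\in\mathcal S(\bar L)$ not lying over $\mathcal B_1$. Then $\mathcal N=V\otimes\mathcal N_0$, where $\mathcal N_0$ is the cokernel of the transpose of $\phi(y)$. Since $\Omega_y=0$, at each point of $Z$ some product $\prod_{j\ne0}y_{ij}$ is nonzero. So, in local trivializations of $\mathcal O(1)$, $y$ maps $Z$ into the smooth locus of the hypersurface $f=0$.

At a geometric point $x$ of that locus, all Jordan blocks of $\phi(x)$ have size $q$. To see this, take a line $x+ux'$ transverse to the hypersurface. By (2), $V[[u]]$ is a module over the ring obtained from the power series in $u$ by adjoining a $q$-th root of $f(x+ux')$. This ring is a discrete valuation ring and the module is torsion free, hence free. Setting $u=0$ proves the assertion.

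So the powers of $\phi(x)$ have locally free cokernels on the smooth locus. Pulling back to $Z_{\bar L}$, the images of the powers of the transpose filter $V^\vee\otimes\mathcal O$, with locally free quotients $\mathcal N_0\otimes\ell^j$ for $0\le j<q$. Thus
$$[\mathcal N_0]\,(1+\ell+\dots+\ell^{q-1})=q^m .$$
By (1), the second factor is $q(1+c\nu')$ with $\nu'$ nilpotent. This gives b). ∎

## Section 3. Determinantal Hypersurfaces and the Main Theorem

We return to $D$ and its model. Let $E$ and $q$ be as in 1.4, and put $e=\operatorname{rk}E$. We will construct a scheme satisfying the hypothesis of 2.1, together with a twisted sheaf on it that recovers $E$.

Let $\pi:\mathcal Y\to\mathcal G$ be the bundle of complete flags in $E$. Let $\mathcal L_1,\dots,\mathcal L_e$ be the tautological subquotients, and put $E_0=\bigoplus\mathcal L_a$. The coarse space $Y$ of $\mathcal Y$ is projective. Since $[E_0]=\pi^*[E]$, the projection formula gives
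$$q\mid\chi(E_0\otimes w)\quad\text{for all }w\in G_0(\mathcal Y). \tag{3}$$

The stabilizers of $\mathcal Y$ are linearly reductive, so by 1.4 c) they act faithfully on $E_0$. Hence $\mathcal Y=[\mathcal P/T]$, where $T=\mathbb G_m^e$ and the algebraic space $\mathcal P$ is the torsor of frames of the $\mathcal L_a$.

For a finite subgroup scheme $\Gamma\subset T$, let $\mathcal Y^\Gamma=[\mathcal P^\Gamma/T]$. This is a closed substack, nonempty for only finitely many $\Gamma$. Sheaves on $\mathcal Y^\Gamma$ split according to the characters $\gamma$ of $\Gamma$. In particular $E_0=\bigoplus_\gamma E_\gamma$ there, each $E_\gamma$ being a sum of some of the $\mathcal L_a$. Only the trivial character contributes to cohomology. So applying (3) to the $\gamma^{-1}$-component of $w$ gives
$$q\mid\chi(E_\gamma\otimes w)\quad\text{for all }w\in G_0(\mathcal Y^\Gamma). \tag{4}$$

Some $p$-th power iterate of $\mathcal L_a$ descends to $Y$, and so is unipotent in $K_0$. We can therefore choose a power $r_0>1$ of $p$ with
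$$\mathcal L_a^{r_0}\equiv1\pmod{qK_0(\mathcal Y)}\quad\text{for all }a. \tag{5}$$
Put $r=qr_0$ and $q_1=qr$. Let $V_0$ be an $F$-vector space of dimension $r$, and put $E'=E_0\otimes V_0$ and $E'_\gamma=E_\gamma\otimes V_0$.

Choose a line bundle $\mathcal H_0$ on $Y$ such that $\mathcal H_0\equiv1$ modulo $q_1K_0(Y)$ and the pushforward of $\mathcal End(E_0)\otimes\mathcal H_0$ to $Y$ is globally generated. A sufficiently divisible power of an ample bundle will do. On $\mathcal Y\times\mathbb P^1$, put
$$\mathcal H=\mathcal H_0\boxtimes\mathcal O(1),\qquad \Theta=H^0\bigl(\mathcal Y\times\mathbb P^1,\ \mathcal End(E')\otimes\mathcal H\bigr).$$
Pushforward to the coarse space is exact. So at a geometric point with stabilizer $\Gamma$, the space $\Theta$ maps onto all the $\Gamma$-endomorphisms of the fiber of $E'$.

Let $\theta:E'\otimes\mathcal H^{-1}\to E'$ be the universal map on $\mathcal Y\times\mathbb P^1\times\Theta$, and let $\mathcal Z$ be the hypersurface $\det\theta=0$. The group $GL(V_0)$ acts on these data. The representation $\Theta$ is a sum of at least two copies of $\operatorname{End}V_0$, so $PGL(V_0)$ acts on it generically freely.

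Let $k$ be the field of invariants of $\Theta$, and let $A$ be the algebra of degree $r$ attached to $V_0^\vee$. Its modules correspond to equivariant sheaves of weight $1$ for the scalars of $GL(V_0)$. The section $\det\theta$ of $\mathcal H^{er}$ is invariant and descends to the coarse space. It therefore defines a hypersurface
$$Z\subset(Y\times\mathbb P^1)_k .$$

**Proposition 3.1.** *The integer $q_1$ divides $\chi_A(w)$ for all $w\in G_0(Z;A)$.*

*Proof.* For a $GL(V_0)$-equivariant class on $\mathcal Z$, consider the Euler characteristic of its generic fiber over $\Theta$. It suffices to prove that this is divisible by $q_1$ for classes of weight $1$. Indeed, a sheaf on the coarse space is the pushforward of its pullback, and sheaves over the generic orbit extend.

For each $\Gamma$ and $\gamma$, let $\mathbb P_{\Gamma,\gamma}=\mathbb P(E'_\gamma)\times\mathbb P^1$, where $\mathbb P(E'_\gamma)$ is the bundle of lines in $E'_\gamma$ over $\mathcal Y^\Gamma$. Let $\eta\subset E'_\gamma$ be the tautological line. Restricting endomorphisms to $\eta$ gives a map of bundles
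$$\Theta\otimes\mathcal O\to\mathcal V=\eta^{-1}\otimes E'_\gamma\otimes\mathcal H .$$
It is onto wherever the stabilizer in $\mathcal Y$ is exactly $\Gamma$. Its zero scheme $\mathcal K_{\Gamma,\gamma}$ maps projectively to $\mathcal Z$.

Over $\mathcal Y^\Gamma$ we have $\theta=\bigoplus\theta_\gamma$. On an integral closed substack of $[\mathcal Z/GL(V_0)]$ lying over $\mathcal Y^\Gamma$, some $\theta_\gamma$ is singular. On a dense open substack it has constant rank, and there $\mathcal K_{\Gamma,\gamma}$ is the projective bundle of its kernel.

So by 0.5 b), classes supported over $\mathcal Y^\Gamma$ come from the $\mathcal K_{\Gamma,\gamma}$. By 0.5 a), such a class is a sum of classes $\kappa(w)$ and classes supported over various $\mathcal Y^{\Gamma'}$ with $\Gamma'\supsetneq\Gamma$. By descending induction on $\Gamma$, the classes $\kappa(w)$, with $w$ on some $\mathbb P_{\Gamma,\gamma}$, generate all the equivariant classes on $\mathcal Z$. The Euler characteristic attached to $\kappa(w)$ is
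$$\chi\bigl(\mathbb P_{\Gamma,\gamma},\ w\cdot\lambda_{-1}(\mathcal V^\vee)\bigr). \tag{6}$$

By the projective bundle theorem we may assume that
$$w=\eta^j\otimes\mathcal O_{\mathbb P^1}(i)\otimes V_1\otimes w_0,$$
where $w_0\in G_0(\mathcal Y^\Gamma)$ and $V_1$ is a simple representation of $GL(V_0)$. Since $w$ and $\eta$ have weight $1$, the weight of $V_1$ is $1-j$. The character $\det V_1$ is a power of the determinant of $GL(V_0)$, so
$$r\mid(1-j)\dim V_1 . \tag{7}$$

To compute (6) we may forget the group action. Write $E'_\gamma=\bigoplus_b\mathcal M_b$, where each summand $\mathcal L_a$ of $E_\gamma$ occurs $r$ times among the $\mathcal M_b$. Let $\epsilon$ be the class of a point of $\mathbb P^1$. Then $\epsilon^2=0$, and $\mathcal H^{-1}\equiv1-\epsilon$ modulo $q_1$. Using the relation $\prod_b(1-\eta\mathcal M_b^{-1})=0$, we get
$$\lambda_{-1}(\mathcal V^\vee)\equiv\epsilon\sum_b\eta\mathcal M_b^{-1}\prod_{b'\ne b}(1-\eta\mathcal M_{b'}^{-1})\pmod{q_1}.$$
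The product is the Koszul class of the section $\mathbb P(\mathcal M_b)$, on which $\eta=\mathcal M_b$. So (6) is congruent modulo $q_1$ to
$$r\,\dim V_1\sum_{\mathcal L_a\subset E_\gamma}\chi\bigl(\mathcal Y^\Gamma,\ \mathcal L_a^{\,j}\otimes w_0\bigr).$$

If $q$ divides $\dim V_1$, this is divisible by $q_1=qr$. Otherwise (7) shows that $j\equiv1$ modulo $r_0$. Then by (5) the sum is congruent to $\chi(E_\gamma\otimes w_0)$ modulo $q$, and (4) finishes the proof. ∎

*Proof of Theorem 0.3.* Apply 2.1 to $Z$ and $A$, with $q_1$ in place of $q$ and with $c=pq_1\delta$. We obtain $L$, $C$ and $\mathcal N$. Let $D'$ be the division algebra similar to $A\otimes_kC$. Its degree is a power of $p$, divisible by $q_1^m$.

Let $\mathcal Z_L\subset(\mathcal Y\times\mathbb P^1)_L$ be the hypersurface lying over $Z_L$, and let $g:\mathcal Z_L\to\mathcal G_L$ be the projection. The cokernel of $\theta$ descends to a sheaf $\mathcal M$ of $A$-modules on $\mathcal Z_L$, of weight $1$ for $\mu_n$. The sheaves $R^ig_*(\mathcal M\otimes\mathcal N)$ are then twisted sheaves of $A\otimes C$-modules. At the generic point they are modules over $D\otimes A\otimes C$. So $\operatorname{ind}(D\otimes_F D')$ divides their reduced ranks, and hence the alternating sum $\mu$ of these ranks.

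We compute $\mu$ over $\bar L$, where it is the rank of $Rg_*(\operatorname{coker}\theta\otimes\mathcal N_0)$. The generic $\theta$ is injective, and $\mathcal H^{-1}$ has no cohomology along $\mathbb P^1$. So $Rg_*\operatorname{coker}\theta$ has the class of $R\pi_*E'$, which has rank $er=q_1\delta e'$. By 2.1 b), for some integer $u$,
$$\mu=q_1^{m-1}(q_1\delta e'+cu)=q_1^m\,\delta\,(e'+pu).$$
The index is a power of $p$, and $e'$ is prime to $p$. So the index divides $q_1^m\delta$, which divides $\delta\deg D'$. By 1.2 it equals $\delta\deg D'$. Now 1.2 and 1.3 prove the theorem for prime power degree.

In general, write $D=\bigotimes D_p$ and $D'=\bigotimes D'_p$ as products of primary components. Then $s(D,D')=\prod_ps(D_p,D'_p)$. Conversely, given algebras $D_p'$ of $p$-power degree for the primes dividing $n$, let $D'$ be the central localization of their tensor product over $F$. By [RS, 1.1] and coprimality, $D'$ is a division algebra and $s(D,D')=\prod_p s(D_p,D'_p)$. ∎

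## Section 4. Surfaces and Examples

We now compute $\delta(D)$. By 0.3 it is the least value of $\operatorname{ind}(D\otimes_F D')/\deg D'$. The first result is a quantitative form of [RS, 1.2] for divisorial valuations, and it holds in every dimension.

**Proposition 4.1.** *Suppose $\deg D$ is prime to the characteristic. Then the order of the ramification of $D$ at any divisorial valuation of $K/F$ divides $\delta(D)$.*

*Proof.* We may assume $D$ has $p$-power degree. Over the completion, write $[D]=\alpha_0+(\psi,\varpi)$. Here $\varpi$ is a uniformizer, $\alpha_0$ is a class over the residue field, and $\psi$ is the ramification character. Let $e$ be the order of $\psi$, and let $K_1$ be the cyclic extension of the residue field that it defines.

Take $D'$ of $p$-power degree, and extend the valuation to $KK'$. The character $\psi$ still has order $e$. By the index formula for complete fields [JW, 5.15], the index of $D\otimes_F D'$ over the completion is $e$ times the index of $\alpha_0+[D']$ over $K_1K'$. By 1.2 the latter index is divisible by $\deg D'$. So $e\deg D'$ divides $\operatorname{ind}(D\otimes_F D')$ for all such $D'$. ∎

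Now let $X$ be a surface, and let $n=\deg D$ be a power of $p\ne\operatorname{char}F$. Blowing up does not change $\operatorname{Br}(X)$, so we may assume that $X$ underlies a model. Let
$$a\in H^2(\mathcal X,\mathbb Q_p/\mathbb Z_p(1))$$
be the image of the class of $\mathcal G$. For a smooth connected projective curve $C\to\mathcal X$, restriction of $a$ gives an element $\langle a,C\rangle\in\mathbb Q_p/\mathbb Z_p\subset\mathbb Q/\mathbb Z$. By Tsen's theorem, $C$ carries a twisted line bundle $M$. The rational number $\deg M=\frac1n\deg M^{n}$ is congruent to $\langle a,C\rangle$ modulo $\mathbb Z$, up to a universal sign.

**Lemma 4.2.** *Let $f_i:C_i\to\mathcal X$ be such curves, with twisted line bundles $M_i$. Suppose the cycle $\sum n_if_{i*}[C_i]$ is numerically trivial on $X$. Then $\sum n_if_{i*}M_i^{-1}$ defines the element $c\cdot\operatorname{rk}$ of $\Lambda$, where $c\equiv\pm\sum n_i\langle a,C_i\rangle$ modulo $\mathbb Z$.*

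*Proof.* For a twisted bundle $E$, Riemann–Roch gives
$$\chi(f_i^*E\otimes M_i^{-1})=\deg f_i^*E+\operatorname{rk}E\,\bigl(1-g(C_i)-\deg M_i\bigr).$$
A power of $\det E$ descends to $X$, so $\sum n_i\deg f_i^*E=0$. ∎

By Poincaré duality, $H^2(X,\mathbb Q_p/\mathbb Z_p(1))$ is dual to $H^2(X,\mathbb Z_p(1))$. The torsion of the latter group is the $p$-primary torsion of $\operatorname{NS}(X)$. The kernel of the map from the former group to $\operatorname{Br}(X)$ is divisible. Therefore:

$(*)$ *A class in $H^2(X,\mathbb Q_p/\mathbb Z_p(1))$ maps into $\operatorname{Br}^0(X)$ if and only if it vanishes on all numerically trivial divisors.*

*Proof of Theorem 0.4.* We may assume $n$ is a power of $p$. Put $\alpha=[D]$, and let $o$ be its order modulo $\operatorname{Br}^0(X)$.

*Step 1: if $\alpha\in\operatorname{Br}^0(X)$, then $\delta=1$.* Take $\Delta$ empty, and suppose $w$ defines the function $c\cdot\operatorname{rk}$. Evaluating on the twisted class of a point shows that $w$ has rank $0$. By dévissage, $w$ is the sum of a combination $\sum n_if_{i*}M_i^{-1}$ and classes of points. Points contribute integer multiples of the rank.

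Comparing the values of $w$ on $E$ and on $E\otimes H$, for all line bundles $H$ on $X$, shows that $\sum n_if_{i*}[C_i]$ is numerically trivial. By 4.2 and $(*)$, $c$ is an integer.

*Step 2: $\delta$ divides $o$.* Since $\operatorname{Br}^0(X)$ is divisible, we can write $\alpha=\alpha_0+\alpha_1$, with $\alpha_0\in\operatorname{Br}^0(X)$ of $p$-power order and $o\alpha_1=0$. De Jong's theorem [dJ] says that index equals period for classes over $K$ of period prime to the characteristic. So $\operatorname{ind}\alpha_1$ divides $o$.

By Step 1 and 0.3, there is a $D'$ with $\operatorname{ind}(\alpha_0+[D'])=\deg D'$ over $KK'$. Then $\operatorname{ind}(D\otimes_F D')$ divides $o\deg D'$, and 1.2 applies.

*Step 3: $o$ divides $\delta$.* By 4.1 and purity, $\delta\alpha\in\operatorname{Br}(X)$. Lift this class to $a'\in H^2(X,\mathbb Q_p/\mathbb Z_p(1))$. The class $\delta a-a'$ on $\mathcal X$ dies at the generic point, so it is a combination of divisor classes with coefficients in $\mathbb Q_p/\mathbb Z_p$. Every divisor on $\mathcal X$ has a multiple coming from $X$. Hence $\delta a-a'$ comes from $\operatorname{Pic}(X)\otimes\mathbb Q_p/\mathbb Z_p$.

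Let $\mathcal T$ be a numerically trivial line bundle on $X$, and let $H$ be sufficiently ample. We claim that $|H^n\otimes\mathcal T|$ contains a smooth curve $C_1$ that lifts to $\mathcal X$.

The restriction $\mathcal T|_\Delta$ lies in the semiabelian variety $\operatorname{Pic}^0(\Delta)$, so it has an $n$-th root $\mathcal T'$. Choose a section $b$ of $H|_\Delta\otimes\mathcal T'$ with finitely many zeros, none of them at a node. Take a general extension of $b^n$ to a section of $H^n\otimes\mathcal T$, and let $C_1$ be its zero locus. Two extensions differ by a section of the very ample bundle $H^n\otimes\mathcal T(-\Delta)$. So $C_1$ is smooth away from $\Delta$, and it is also smooth at the finitely many zeros of $b$. All its intersection multiplicities with the $\Delta_i$ are divisible by $n$, so it lifts to $\mathcal X$.

Choose $C_2\in|H^n|$ in the same way. By 4.2 and the definition of $\delta$, the class $\delta a$ takes the same value on $C_1$ and $C_2$. So does $\delta a-a'$, since these curves are numerically equivalent. Thus $a'$ vanishes on $\mathcal T$, and $(*)$ gives $\delta\alpha\in\operatorname{Br}^0(X)$.

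This proves that $\delta=o$. By [dJ] the order of $\alpha$ is $n$, so $n/\delta$ is the order of $\langle\alpha\rangle\cap\operatorname{Br}^0(X)$. The last assertion now follows from 0.3. ∎

**Corollary 4.3.** *Let $F=\mathbb C$, and let $X$ be a smooth projective surface.*

*a) The ring $D\otimes_F D'$ is a domain for all $D$ with center $F(X)$ and all $D'$ if and only if $p_g(X)=0$.*

*b) Suppose $H^3(X,\mathbb Z)$ is torsion free, and $D$ has center $F(X)$ and prime degree. Then $D\otimes_F D'$ has zero divisors for some $D'$ if and only if $D$ is unramified.*

*Proof.* The group $\operatorname{Br}^0(X)$ is $(\mathbb Q/\mathbb Z)^{b_2-\rho}$, where $\rho$ is the Picard number. By the Lefschetz theorem on $(1,1)$-classes, it vanishes exactly when $p_g=0$. The quotient $\operatorname{Br}(X)/\operatorname{Br}^0(X)$ is the torsion of $H^3(X,\mathbb Z)$. Now apply 0.4. ∎

Part b) is a converse to [RS, 1.2 b)] for these surfaces, which include those of [RS, 4.6]. Part a), applied to an Enriques surface, shows that the converse fails in general. We finish with a result in arbitrary dimension.

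**Theorem 4.4.** *Let $F=\mathbb C$, and let $X$ be a smooth projective variety on which numerical and homological equivalence agree with rational coefficients. If $D$ has center $F(X)$ and $[D]\in\operatorname{Br}^0(X)$, then $\delta(D)=1$. So every divisor of $\deg D$ is a value of $s(D,-)$.*

*Proof.* We may assume $D$ has prime power degree, and take $\Delta$ empty. The class $[D]$ maps to $0$ in $H^3(X,\mathbb Z)$, so there is a topological twisted line bundle $M$.

Choose $w$ with $\operatorname{rk}=\delta\,\chi(-\otimes w)$, and put $v=\delta w-[\mathcal O_x]$. Let $E_1\neq0$ be an algebraic twisted bundle. The class $v\otimes E_1\in K_0(X)$ is numerically trivial. By hypothesis its Chern character vanishes in rational cohomology.

Topologically, $v\otimes E_1=(v\otimes M)\otimes(E_1\otimes M^{-1})$, and the second factor has invertible Chern character. So $\operatorname{ch}(v\otimes M)=0$, which gives
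$$\delta\int_X\operatorname{ch}(w\otimes M)\operatorname{td}(X)=1 .$$
The integral is an integer by [AH], so $\delta=1$. ∎

The hypothesis of 4.4 holds for all abelian varieties and for all varieties of dimension at most $4$ [Li]. The Brauer group of a complex abelian variety is divisible. Hence, for every unramified division algebra $D$ over a complex abelian variety of any dimension, there is a division algebra $D'$ such that the index of $D\otimes_F D'$ is just $\deg D'$.
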